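\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Err}{\mathcal E}
\newcommand{\kl}{\underline{\kappa}}
\newcommand{\ku}{\overline{\kappa}}
\newcommand{\one}{\mathbf 1}
\newcommand{\m}{\mathsf m}

\title{The critical memory of the regenerating scheme for
quasi-stationary distributions in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much memory a killed diffusion, reborn from its own weighted
occupation measure, needs in order to approximate its quasi-stationary
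distribution in high dimension. For any product of $d$ identical killed
gradient diffusions on a compact manifold, the critical memory is
$e^{dH+o(d)}$. Here $H$ is the largest relative entropy, over all horizons $u$,
between the law of the starting point given survival to time $u$ and the
quasi-stationary distribution. With a smaller, slowly varying memory the
occupation measure cannot remain near its target, whatever the past of the
process. With a larger memory the target attracts an exponentially wide set of
initial laws. It follows that the ReScaLE algorithm needs exponential time for
every choice of power weights. The exponent $H$ can exceed the relative entropy
of the quasi-ergodic distribution by an arbitrarily large factor.

\textit{Keywords:} ancestral line, branching diffusion, curse of
dimensionality, quasi-stationary Monte Carlo, stochastic approximation.
\end{abstract}

\section{Introduction}
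This paper is about the cost of a stochastic approximation scheme for
quasi-stationary distributions. Let $Y$ solve $dY_t=\nabla A(Y_t)\,dt+dW_t$ on a
compact manifold $M$, and kill it at rate $\kappa(Y_t)>0$. Write $\tau$ for the
killing time and $\pi$ for the quasi-stationary distribution. The scheme runs one
particle $X$ with these dynamics. Whenever the particle is killed, it is reborn
at a point drawn from
\[
\mu_t=\frac{m_t}{m(t)},\qquad
m_t=r\mu_0+\int_0^t\eta_s\delta_{X_s}\,ds,\qquad
m(t)=r+\int_0^t\eta_s\,ds .
\]
The user chooses $\mu_0$, $r>0$ and the weights $\eta$. We take $X_0\sim\mu_0$.

The idea goes back to Aldous, Flannery and Palacios \cite{AFP}. For diffusions it
is the basis of ReScaLE, a single-trajectory version of the quasi-stationary Monte
Carlo method of \cite{PFJR}. Wang, Roberts and Steinsaltz \cite{WRS} proved that
$\mu_t\to\pi$ almost surely. They left open how the weights should be chosen,
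proposing $\eta_t=t^k$, and how efficient the resulting algorithm is.

We study both questions on the usual benchmark for Monte Carlo methods, a product
of $d$ identical factors. The weights enter through the \textit{memory}
\[
N_t:=m(t)/\eta_t ,
\]
which is the reciprocal of the step size. It is roughly the length of the stretch
of the past from which rebirths are drawn. The deterministic flow behind the
scheme relaxes after a number of memory lengths that is polynomial in $d$. We show
that the memory itself has to be exponential in $d$, and we identify the exponent.

\subsection{Main results}
Let $S$ be a compact manifold, and put
\[
M=S^d,\qquad A(x)=\sum_{i=1}^dB(x_i),\qquad \kappa(x)=\sum_{i=1}^dv(x_i),
\]
where $v$ is positive and not constant. The assumptions are listed in
Section~\ref{sec:back}. We have $\pi=\pi_1^{\otimes d}$, where $\pi_1$ is the
quasi-stationary distribution of one coordinate. For that one-coordinate process,
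define
\begin{equation}\label{eq:H}
\nu_u:=\P_{\pi_1}(Y_0\in\cdot\mid\tau>u),\qquad
D(u):=\int\log\frac{d\nu_u}{d\pi_1}\,d\nu_u,\qquad
H:=\sup_{u\ge0}D(u).
\end{equation}
Then $0<H<\infty$. For $x\in M$ let $\hat x=d^{-1}\sum_i\delta_{x_i}$. We measure
the error of a probability measure $\mu$ on $M$ by
\[
\Err(\mu):=\int W_1(\hat x,\pi_1)\,\mu(dx),
\]
where $W_1$ is the Wasserstein distance on $S$. By the law of large numbers,
$\Err(\pi)\to0$ as $d\to\infty$. This criterion is weak: for large $d$,
$\Err(\mu)$ is small as soon as the two-coordinate marginals of $\mu$ are close on
average to $\pi_1\otimes\pi_1$.

\begin{theorem}\label{thm:short}
For Lebesgue-almost every $a\in(0,H)$ there are $\varepsilon\in(0,1)$ and
$C<\infty$ such that the following holds for all large $d$ and all choices of
$\mu_0$, $r$ and $\eta$. If
\begin{equation}\label{eq:slow}
|N_t'|\le\varepsilon\quad\text{and}\quad
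e^{(a-\varepsilon)d}\le N_t\le e^{(a+\varepsilon)d}
\end{equation}
on an interval $[t_0,t_*]$, then almost surely
\[
\P\Big(\sup_{t_0\le t\le t_*}\Err(\mu_t)\le\varepsilon\,\Big|\,\F_{t_0}\Big)
\le(1-\varepsilon)^{\lfloor\log(m(t_*)/m(t_0))/(Cd)\rfloor}.
\]
\end{theorem}

Nothing is assumed about the state of the process at time $t_0$. For the converse
we use \textit{power weights}
\[
\eta_t=\big(t+(k+1)N_0\big)^k,\qquad r=N_0\eta_0,\qquad k\ge0,\quad N_0\ge1,
\]
for which $N_t=N_0+t/(k+1)$. These are the weights proposed in \cite{WRS}, with
the origin of time shifted.

\begin{theorem}\label{thm:long}
Let $a>H$. There are $\delta,c,C>0$ such that the following holds for all large
$d$. Take power weights with $k+1=d^2$ and $N_0=e^{ad}$, and suppose that
$e^{-\delta d}\pi\le\mu_0\le e^{\delta d}\pi$. Then for every measurable
$f:M\to[-1,1]$,
\[
\P\Big(\sup_{t\ge Cd^2e^{ad}}|\mu_t(f)-\pi(f)|>C/d\Big)\le e^{-cd}.
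\]
If $a$ exceeds a constant depending only on $(S,B,v)$, the conclusion holds for
every $\mu_0$.
\end{theorem}

The two theorems bound the running time. Define the \textit{settling time}
\[
t_\varepsilon:=\inf\Big\{t\ge0:\
\P\big(\textstyle\sup_{s\ge t}\Err(\mu_s)\le\varepsilon\big)>\tfrac12\Big\}.
\]

\begin{corollary}\label{cor:time}
Use power weights and $\mu_0=\rho^{\otimes d}$, where $\rho\ne\pi_1$.
\begin{enumerate}
\item[(i)] For each $a<H$ there are $\varepsilon>0$ and $k_0$ such that, for large
$d$, $t_\varepsilon\ge e^{ad}$ for all $k\ge k_0$ and all $N_0$.
\item[(ii)] There are $\varepsilon,c>0$ such that, for large $d$,
$t_\varepsilon\ge e^{cd}$ for all $k\ge0$ and all $N_0$.
\item[(iii)] Let $a>H$ and let $\|\log(d\rho/d\pi_1)\|_\infty$ be small enough.
For each $\varepsilon>0$ and all large $d$, $t_\varepsilon\le e^{ad}$ for
$k=d^2-1$ and a suitable $N_0$.
\end{enumerate}
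\end{corollary}

\begin{remark}
The exponent has a simple interpretation. Given survival for a further time $u$, a
point drawn from $\pi$ has law $\nu_u^{\otimes d}$. Points typical of this law
have $\pi$-probability about $e^{-dD(u)}$, so a shorter memory than $e^{dD(u)}$
should contain none of them. This is not a proof of Theorem~\ref{thm:short}. The
measure $\mu_t$ could resemble $\pi$ in the bulk and yet have quite different
tails, the bulk being replenished by some other route. The main step of the paper
is a rigidity argument that excludes every other route.
\end{remark}

Earlier rigorous work on the scheme fixes the state space and lets $t\to\infty$.
Rates and central limit theorems on finite spaces are in \cite{BC,BGZ}.
Convergence is proved on compact spaces in \cite{BCP,WRS}, under Lyapunov
conditions in \cite{MV}, and for hard killing in \cite{BCV}. Selection among
several quasi-stationary distributions is studied in \cite{BBG}. We know of no
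published result giving the dependence on dimension.

Exponential costs are familiar for related methods. For diffusion Monte Carlo
there is numerical and perturbative evidence \cite{Nem,BM}, and the collapse of
particle filter weights is analysed in \cite{BBL}. The closest theorem to ours is
that of Chatterjee and Diaconis \cite{CD}: one step of importance sampling needs a
sample whose size is the exponential of a relative entropy. In population
genetics, similar thresholds appear in Haigh's analysis of Muller's ratchet
\cite{Hai} and in Cerf's work on the sharp peak landscape \cite{Cerf}. The limit
$\nu_\infty$ is the ancestral distribution of that literature \cite{BG}. One might
therefore expect the exponent to be $D(\infty)$. Proposition~\ref{prop:over} shows
that this is false in general.

We borrow several ideas. The construction in Section~\ref{sec:tree} is a form of
the Athreya--Karlin embedding \cite{AK}. Comparing a population of fixed size with
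a branching process is the approach of \cite{BeGo} to the cut-off heuristic of
\cite{BD}. Counting descendants along a path by a truncated second moment is
standard; see \cite{BBHHR,HR}.

The paper is arranged as follows. Section~\ref{sec:prelim} gives the assumptions
and a graphical construction of the process. In Section~\ref{sec:flow} we prove a
finite-time version of the pseudo-trajectory theorem of \cite{WRS} and deduce
Theorem~\ref{thm:long}. Section~\ref{sec:lines} contains the rigidity argument and
the proofs of Theorem~\ref{thm:short} and Corollary~\ref{cor:time}.
Section~\ref{sec:comments} discusses the exponent and what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{General background}\label{sec:back}
The following assumptions are in force throughout.

\begin{assumption}
$S$ is a compact connected $C^\infty$ Riemannian manifold without boundary.
\end{assumption}
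\begin{assumption}
$B$ and $v$ are $C^\infty$ functions on $S$, and $v$ is positive and not constant.
\end{assumption}
\begin{assumption}
$\eta$ is continuously differentiable on $[0,\infty)$ and positive on
$(0,\infty)$.
\end{assumption}

The last condition is needed only on the time intervals under study, so power
weights with any $k\ge0$ are allowed. Constants $c,C$ may change from line to
line. They never depend on $d$, on the weights or on the initial condition. We put
$\kl=d\min v$ and $\ku=d\max v$, and we note that
\begin{equation}\label{eq:N}
(\log m)'=1/N,\qquad \eta'/\eta=(1-N')/N .
\end{equation}

Let $\mathcal A=\frac12\Delta+\nabla B\cdot\nabla$ on $S$, and let $p_u$ be the
semigroup generated by $\mathcal A-v$. The killed semigroup on $M$ is
$P_u=p_u^{\otimes d}$. We use the standard spectral theory of $p_u$. It is
self-adjoint in $L^2(e^{2B}dy)$, and its eigenfunctions are smooth and span a
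dense subspace of $C(S)$. We have $\pi_1p_u=e^{-\lambda u}\pi_1$ with
$\lambda=\pi_1(v)$. Put
\[
\Lambda=\lambda d,\qquad \varphi_u=e^{\lambda u}p_u\one,\qquad
\psi_u(x)=\prod_{i=1}^d\varphi_u(x_i)=e^{\Lambda u}P_u\one(x).
\]
The function $\varphi$ is smooth on $[0,\infty)\times S$ and converges to a limit
$\varphi_\infty$ as $u\to\infty$. For some $g>0$ and $C_0>1$,
\begin{equation}\label{eq:gap}
C_0^{-1}\le\varphi_u\le C_0,\qquad
\sup_y\|e^{\lambda u}\delta_yp_u-\varphi_\infty(y)\pi_1\|\le C_0e^{-gu},
\end{equation}
where $\|\cdot\|$ is the total variation norm.

In this notation $\nu_u=\varphi_u\pi_1$ and $D(u)=\nu_u(\log\varphi_u)$. Hence $D$
is smooth and bounded, and $D(0)=0$. If $H$ were zero, we would have
$\varphi\equiv1$, and $v$ would be constant.

\subsection{The conditioned diffusion}
Conditioned on $\{\tau>u\}$, the coordinates of $Y$ are independent. At time
$s\le u$ each has generator $\mathcal A+\nabla\log\varphi_{u-s}\cdot\nabla$. Write
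$K^u_s$ for the transition kernel of one coordinate from time $0$ to time $s$.
Directly from the definitions,
\begin{equation}\label{eq:nuK}
\nu_uK^u_s=\nu_{u-s}.
\end{equation}
Since $\partial_u\varphi_u=(\mathcal A-v+\lambda)\varphi_u$, It\^o's formula gives,
for one conditioned coordinate,
\begin{equation}\label{eq:ito}
d\log\varphi_{u-s}(Y_s)=-G_{u-s}(Y_s)\,ds+\nabla\log\varphi_{u-s}(Y_s)\cdot dW_s,
\end{equation}
where $G_u:=\lambda-v-\frac12|\nabla\log\varphi_u|^2$. Taking expectations with
$Y_0\sim\nu_u$ and using \eqref{eq:nuK}, we obtain
\begin{equation}\label{eq:Dprime}
D'(u)=\nu_u(G_u).
\end{equation}

The next lemma says that a conditioned path which ends in the bulk of $\pi$ must
start near $\nu_u$.

\begin{lemma}\label{lem:back}
For $u,\gamma>0$ there are $\varepsilon_1,c_1>0$ such that, for all $d$ and all
$x\in M$ with $W_1(\hat x,\nu_u)\ge\gamma/2$,
\[
\P_x\big(W_1(\hat Y_u,\pi_1)\le\varepsilon_1\mid\tau>u\big)\le e^{-c_1d}.
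\]
\end{lemma}
\noindent\textbf{Proof.}
Suppose that $\rho K^u_u=\pi_1$. By \eqref{eq:nuK}, the signed measure
$\sigma=(\rho-\nu_u)/p_u\one$ satisfies $\sigma p_u=0$. It therefore annihilates
every eigenfunction, so $\rho=\nu_u$.

By compactness there is $\varepsilon_1>0$ such that
$W_1(\rho K^u_u,\pi_1)\ge2\varepsilon_1$ whenever $W_1(\rho,\nu_u)\ge\gamma/2$.
Choose a $1$-Lipschitz $f$ with $\hat xK^u_u(f)\ge\pi_1(f)+2\varepsilon_1$. The
variable $\hat Y_u(f)$ is an average of $d$ independent bounded variables, and its
mean is $\hat xK^u_u(f)$. Hoeffding's inequality gives the result. $\Box$

\subsection{A graphical construction}\label{sec:tree}
A \textit{packet} started at $x$ consists of:
\begin{itemize}
\item a path of the killed diffusion from $x$, with lifetime $\tau$;
\item a unit-rate Poisson process on $[0,\tau)\times(0,\infty)$;
\item for each Poisson point, a further conditionally independent packet, started
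where the path is at the first coordinate of that point.
\end{itemize}
We call the second coordinate $z$ of a point its \textit{height}. We also take a
Poisson process of \textit{initial points} $(x,z)$ with intensity
$\mu_0(dx)\,dz$, each carrying a packet started at $x$.

The process $X$ runs the paths of packets one after another, beginning with a
packet started at $X_0$. Each such run is a \textit{life}. An auxiliary clock
$\theta(t)$ starts at $0$ and is constant during each life. A point of height $z$
that is passed at time $s$ receives the \textit{due date} $\theta(s)+z/\eta_s$.
An initial point receives the due date $z/r$. At each killing time $T_n$, the
clock jumps to the smallest due date not yet used, and the packet of that point
is run next.

Let $\F_t$ record $X$, $\theta$ and the points used up to time $t$. The lack of
memory of the Poisson process gives the following property, by induction on the
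number of lives. It also holds at stopping times.

\begin{quote}
(P) Given $\F_t$, the unused initial points and the unused points already passed
form a Poisson process. Their positions and due dates have intensity
$m_t(dx)\,d\theta$ on $M\times(\theta(t),\infty)$. Their packets are independent,
and the remainder of the current packet is an independent packet started at $X_t$.
\end{quote}

At time $T_n$, therefore, the new position has law $\mu_{T_n}$, and $X$ is the
process of the introduction. The clock jumps by $E_n/m(T_n)$, where $E_n$ is a
standard exponential variable independent of the past. A point passed at time $s$
has been used by time $t$ if and only if its height is at most
\begin{equation}\label{eq:z}
z_s(t):=\eta_s\sum_{s<T_n\le t}\frac{E_n}{m(T_n)}.
\end{equation}

Each time $t$ has an \textit{ancestral line}. We follow the current life backwards
to its birth, continue from the time at which its point was passed, and so on.
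The time reached after moving a total length $u$ along this line, if there is one,
is the \textit{ancestor of $t$ at lag $u$}.

Forward lines are defined in the same way in any packet, whether or not they are
ever run. Those that use only points of height at most $b$ are the
\textit{$b$-descendants} of the packet. The length of a line is its \textit{age},
and the number of points it uses is its \textit{generation}. Indexed by age, the
$b$-descendants form a branching diffusion with binary branching at rate $b$ and
killing at rate $\kappa$. For a packet started at $x$, the expected number of
$b$-descendants of age $u$ and generation $n$ whose line lies in a set $\Gamma$ of
paths is
\begin{equation}\label{eq:m1}
\frac{(bu)^n}{n!}\,\P_x(Y\in\Gamma,\ \tau>u).
\end{equation}

We shall also follow marks that are inherited at rebirth. Suppose that all the
mass of $m_{t_0}$ carries bounded positive marks, and that the mass laid down at
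time $s\ge t_0$ carries the mark $F_s$ of the particle. At a rebirth the particle
takes the mark of the mass from which it is drawn. Write $m_t(F)$ for the integral
of the marks.

\begin{lemma}\label{lem:mark}
Suppose that $F$ is bounded and that, between rebirths, it is a continuous
semimartingale with drift at most $-KF$. If $0<\beta\le K+\kl-\eta'/\eta$ on
$[t_0,t]$, then
\[
\E[m_t(F)\mid\F_{t_0}]\le\Big(m_{t_0}(F)+\frac{\eta_{t_0}F_{t_0}}\beta\Big)
\Big(\frac{m(t)}{m(t_0)}\Big)^{\ku/\beta}.
\]
\end{lemma}
\noindent\textbf{Proof.}
The drift of $U_t=m_t(F)+\eta_tF_t/\beta$, including the compensator of its jumps,
is at most
\[
\eta_tF_t+\frac{(\eta_t'-K\eta_t)F_t}{\beta}
+\frac{\kappa(X_t)\eta_t}{\beta}\Big(\frac{m_t(F)}{m(t)}-F_t\Big)
\le\frac{\ku}{\beta N_t}U_t .
\]
Now apply Gronwall's lemma and \eqref{eq:N}. $\Box$

\section{Shadowing the deterministic flow}\label{sec:flow}
\subsection{Basic properties}
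Let $R=\int_0^\infty P_u\,du$, so that $R\one\le1/\kl$ and $\pi R=\pi/\Lambda$.
Put
\[
\one_w=e^{wR}\one,\qquad \Phi_w(\mu)=\mu e^{wR}/\mu(\one_w).
\]
Up to a change of time, $\Phi$ is the semiflow of \cite{WRS}. Let $U_w$ be the sum
of a Poisson$(w/\Lambda)$ number of independent exponential variables of rate
$\Lambda$. Expanding the exponential gives
\begin{equation}\label{eq:sub}
e^{-w/\Lambda}e^{wR}=\E\big[e^{\Lambda U_w}P_{U_w}\big].
\end{equation}
In particular $e^{-w/\Lambda}\one_w$ is a mixture of the functions $\psi_u$. By
\eqref{eq:gap} and Jensen's inequality, for $p\ge1$,
\begin{equation}\label{eq:onew}
C_0^{-d}\le e^{-w/\Lambda}\one_w\le C_0^d,\qquad
\pi(\one_w^p)\le e^{pw/\Lambda}\chi_p^d,\qquad
\chi_p:=\sup_u\pi_1(\varphi_u^p).
\end{equation}
Since $\log\varphi_u$ is uniformly bounded,
\begin{equation}\label{eq:chi}
\log\chi_{1+q}=\sup_u\log\nu_u(e^{q\log\varphi_u})\le qH+Cq^2
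\qquad(0<q\le1).
\end{equation}

Telescoping \eqref{eq:gap} over the coordinates gives
$\|e^{\Lambda u}\delta_xP_u-\psi_\infty(x)\pi\|\le dC_0^de^{-gu}$. Also
$\E e^{-gU_w}=\exp\big(-wg/(\Lambda(\Lambda+g))\big)$. By \eqref{eq:sub} there is
therefore a constant $C_2$ such that
\begin{equation}\label{eq:flow}
\sup_\mu\|\Phi_w(\mu)-\pi\|\le1/d\qquad\text{for all }w\ge C_2d^3 .
\end{equation}
The same use of the powers of $R$ is made in \cite{BCV}.

\subsection{A finite-time estimate}
The estimate of this subsection does not use the product structure. Multiply $r$
and $\eta$ by a common constant so that $r=1$, and put
\[
T_0=0,\quad \m_n=m_{T_n},\quad \alpha_n=1/N_{T_n},\quad
w_n=\sum_{i<n}\alpha_i,\quad n(\Theta)=\min\{n:w_n\ge\Theta\}.
\]

\begin{proposition}\label{prop:shadow}
Suppose that $\kl\ge2$, $N_0\ge4$ and $0\le N'\le1$. Let $p=1+q\in(1,2]$. Suppose
that $\mathsf B,\mathsf X\ge1$ satisfy, for all integers $i,w\ge0$,
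\begin{equation}\label{eq:hyp}
\mathsf B^{-1}\le e^{-i/\Lambda}\mu_0(\one_i)\le\mathsf B,\qquad
\mu_0e^{iR}(I-R)^{-1}(\one_w^p)\le\mathsf B\mathsf X\,e^{(i+pw)/\Lambda}.
\end{equation}
Put $\vartheta=N_0^{-q}\mathsf B^4\mathsf X$. Then for integers $\Theta\ge1$,
$|f|\le1$ and $\varsigma\in(0,1)$,
\[
\P\Big(|\m_{n(\Theta)}(f)-\mu_0e^{\Theta R}f|>\varsigma\,\mu_0(\one_\Theta)\Big)
\le C\,\Theta\,\varsigma^{-2}\vartheta^{1/2},
\]
where $C$ is an absolute constant.
\end{proposition}
\noindent\textbf{Proof.}
We may assume that the right-hand side is less than $1$, with $C$ large. Then
$\alpha:=\alpha_0\le\vartheta$ and $\alpha\Theta\le1/8$. The index $n(\Theta)$ is
finite, since $T_n=O(n)$ almost surely and $N_t\le N_0+t$. Write $\E_n$ for
expectation given the past at time $T_n$, before the new position is drawn. Put
$K=\vartheta^{-1/2}$.

\textit{The mean.} By \eqref{eq:N}, $1\le\eta_{T_n+s}/\eta_{T_n}\le e^{\alpha_ns}$.
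Also $\eta_{T_n}=\alpha_n\m_n(\one)$. Hence $\E_n\m_{n+1}=\m_nQ_n$ for a kernel
$Q_n$ with
\[
I+\alpha_nR\le Q_n\le\sum_{j\ge0}(\alpha_nR)^j .
\]
Let $G\ge0$ be bounded with $RG\le G$, and let $|f|\le G$. Put
$f_n=e^{(\Theta-w_n)^+R}f$, and define $G_n$ in the same way. Then $RG_n\le G_n$
and $|f_{n+1}|\le G_{n+1}\le G_n$. Comparing power series, we find for
$n<n(\Theta)$ that
\begin{equation}\label{eq:drift}
|\E_n\m_{n+1}(f_{n+1})-\m_n(f_n)|\le\epsilon_n\m_n(G_n),\qquad
\epsilon_n=2\alpha_n^2+(w_{n+1}-\Theta)^+ .
\end{equation}
Moreover $\sum_{n<n(\Theta)}\epsilon_n\le4\alpha\Theta$.

Taking $f=G$, we see that $\m_n(G_n)\exp(-\sum_{i<n}\epsilon_i)$ is a
supermartingale up to $n(\Theta)$. Therefore
\begin{equation}\label{eq:mean}
\E\,\m_{n(\Theta)}(G)\le2\mu_0e^{\Theta R}G,\qquad
\P\Big(\max_{n\le n(\Theta)}\m_n(G_n)>K\mu_0e^{\Theta R}G\Big)\le\frac2K .
\end{equation}
The same bounds hold with $\Theta$ replaced by any smaller positive integer.

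Now take $G=\one$ and $|f|\le1$. Outside an event of probability $2/K$, the terms
\eqref{eq:drift} sum to at most
$4\alpha\Theta K\mu_0(\one_\Theta)\le\frac12\varsigma\mu_0(\one_\Theta)$.

\textit{The fluctuations.} It remains to bound the sum over $n<n(\Theta)$ of the
martingale differences
\[
\Delta_n=\varpi_n(f_{n+1})-\E_n\varpi_n(f_{n+1}),\qquad \varpi_n=\m_{n+1}-\m_n .
\]
Let $\zeta$ be the first $n$ with $\m_n(\one)>K\mathsf Be^{w_n/\Lambda}$. If
$w_n\in[i,i+1)$, then $\m_n\le\m_{n(i+1)}$. Hence \eqref{eq:hyp}, \eqref{eq:mean}
and Markov's inequality give $\P(\zeta<n(\Theta))\le4\Theta/K$.

Let $i$ be an integer with $w_n\in[i,i+1)$ and $i<\Theta$. Put
$F=\one_{\Theta-i}$, so that $|f_{n+1}|\le F$. For the life starting at $T_n$,
H\"older's inequality gives
\[
\varpi_n(F)^p\le\eta_{T_n}^p\,\tau^qe^{p\alpha\tau}\int_0^\tau F^p(Y_s)\,ds
\le2\eta_{T_n}^p\,e^{\tau}\int_0^\tau F^p(Y_s)\,ds .
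\]
Since $\E_xe^\tau\le2$, the Markov property gives
\[
\E_x\Big[e^\tau\int_0^\tau F^p(Y_s)\,ds\Big]
\le2\int_0^\infty e^sP_sF^p(x)\,ds\le2G^{(i)}(x),
\]
where $G^{(i)}=(I-R)^{-1}F^p$. Consequently
\[
\E_n|\Delta_n|^p\le16\,\alpha_n\alpha^q\,\m_n(\one)^q\,\m_n(G^{(i)}).
\]
The $\alpha_n$ with $w_n\in[i,i+1)$ sum to at most $2$. As $RG^{(i)}\le G^{(i)}$,
we may use \eqref{eq:mean} and \eqref{eq:hyp} to obtain
\begin{align*}
\E\sum_{n<n(\Theta)\wedge\zeta}|\Delta_n|^p
&\le C\alpha^q(K\mathsf B)^q\sum_{i<\Theta}e^{qi/\Lambda}\,
\mathsf B\mathsf X\,e^{(i+p(\Theta-i))/\Lambda}\\
&\le C\Theta\vartheta^{1/2}\mu_0(\one_\Theta)^p .
\end{align*}
The inequality of von Bahr and Esseen \cite{BE} states that
$\E|\sum\Delta_n|^p\le2\sum\E|\Delta_n|^p$ for martingale differences and
$1\le p\le2$. Markov's inequality completes the proof. $\Box$

\subsection{Proof of Theorem \ref{thm:long}}
Let $T$ be $0$ or a rebirth time. Suppose that \eqref{eq:hyp} holds for $\mu_T$
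with $\mathsf B\le C_0^d$. Apply Proposition~\ref{prop:shadow} to the process
restarted at $T$, with $\varsigma=1/d$, for the functions $f$ and $\one$ and for
all integers $\Theta\le d^5$. All these estimates hold outside an event of
conditional probability $Cd^{12}\vartheta^{1/2}$. Suppose that they do.

We have $\one_{\Theta+1}\le e^{1/\kl}\one_\Theta$. So the total mass grows by a
factor $1+O(1/d)$ between $T_{n(\Theta)}$ and $T_{n(\Theta+1)}$, and $\mu_t$ moves
by $O(1/d)$ in total variation. With \eqref{eq:flow}, this gives
\begin{equation}\label{eq:good}
|\mu_t(f)-\pi(f)|\le C/d
\end{equation}
for all $t$ between $T_{n(\lceil C_2d^3\rceil)}$ and $T_{n(d^5)}$. Furthermore
$\log(m(T_{n(\Theta)})/m(T))=\Theta/\Lambda+O(d)$, and for our weights
$m(t)/m(T)=(N_t/N_T)^{d^2}$. Thus, for a constant $C_3$, \eqref{eq:good} holds
whenever
\begin{equation}\label{eq:range}
C_3\le\log(N_t/N_T)\le d^2/(2\lambda).
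\end{equation}

First take $T=0$. By \eqref{eq:chi} we can choose $q$ with $\log\chi_{1+q}<qa$.
Since $e^{-\delta d}\pi\le\mu_0\le e^{\delta d}\pi$, \eqref{eq:onew} gives
\eqref{eq:hyp} with $\mathsf B=e^{\delta d}$ and $\mathsf X=2\chi_{1+q}^d$. For
small $\delta$, $\vartheta$ is exponentially small in $d$.

Next, \eqref{eq:onew} shows that \textit{every} probability measure satisfies
\eqref{eq:hyp} with $p=2$, $\mathsf B=C_0^d$ and $\mathsf X=2C_0^{2d}$. For
$j\ge1$, let $s_j$ be the time at which $\log(N_t/N_0)=jd^{3/2}$, and take $T$ to
be the first rebirth after $s_j$. Then $\vartheta\le2C_0^{6d}e^{-jd^{3/2}}$. Also
$\log(N_T/N_{s_j})\le1$, except with probability $e^{-N_{s_j}}$.

These failure probabilities sum over $j$ to at most $e^{-d}$. The ranges
\eqref{eq:range} overlap, and together they cover all $t\ge e^{C_3}d^2N_0$. This
proves the first assertion. If $a>6\log C_0$, the universal values of $\mathsf B$
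and $\mathsf X$ can be used at $T=0$ as well, which proves the second. $\Box$

\section{Rigidity of ancestral lines}\label{sec:lines}
We show first that, while $\Err(\mu_t)$ stays small, the genealogy of the process
lies between two nearly critical branching diffusions. The lower one bounds the
time that the process can spend near each $\nu_u$. The upper one, together with
Lemma~\ref{lem:back}, then forces the ancestors of the bulk to follow the curve
$u\mapsto\nu_u$. But the process cannot visit the part of that curve which lies
just beyond the first passage of $D$ through the level $a$.

Throughout this section, probabilities are conditional on $\F_{t_0}$. All $o(1)$
terms refer to $d\to\infty$ and are uniform in $\F_{t_0}$ and in the weights.

\subsection{The clock}
Fix $a>0$ and a small $\varepsilon>0$. Put $y(t)=\log(m(t)/m(t_0))$, so that
$dt=N_t\,dy$. Let $[t_0,t_2]$ be an interval on which \eqref{eq:slow} holds, with
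$y(t_2)\le d^2$. Its length is at most $d^2e^{(a+\varepsilon)d}$. Let
\[
\mathcal G=\{\Err(\mu_t)\le\varepsilon\text{ for all }t\in[t_0,t_2]\}.
\]

\begin{lemma}\label{lem:clock}
There are a constant $C_1$, depending only on $(S,B,v)$, and an event $\mathcal C$
of probability $1-o(1)$ with the following property. Put
$b_\pm=(1\pm C_1\varepsilon)\Lambda$. On $\mathcal G\cap\mathcal C$:
\begin{enumerate}
\item[(a)] at most $e^{(a+2\varepsilon)d}$ lives meet $[t_0,t_2]$;
\item[(b)] $z_s(t)\le b_+$ for $t_0\le s\le t\le t_2$;
\item[(c)] $z_s(t)\ge b_-$ if, in addition, $y(t)-y(s)\ge\log(1/\varepsilon)$.
\end{enumerate}
\end{lemma}
\noindent\textbf{Proof.}
We have $\log p_s\one=-sv+O(s^2)$. By dominated convergence,
$d\,\E_x\tau=1/\hat x(v)+o(1)$ uniformly in $x$. As $\pi_1(v)=\lambda$, it follows
that
\[
\Err(\mu)\le\varepsilon\quad\Longrightarrow\quad
\Lambda\,\E_\mu\tau=1+O(\varepsilon)
\]
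for large $d$. For every starting point, $d\tau$ has mean at least $1/\max v$, and
its tail is dominated by that of an exponential variable of rate $\min v$.

Group the lives born after $t_0$ into runs of $d^2$ consecutive lives. Apply
Bernstein's inequality for martingales within one run. Except with probability
$Ce^{-c\varepsilon^2d^2}$, the sum of the variables $d\tau$ is within
$\varepsilon d^2$ of the sum of their conditional means, and the sum of the $E_n$
is within $\varepsilon d^2$ of $d^2$.

Let $\mathcal C$ be the event that this holds for the first
$\lceil e^{(a+1)d}\rceil$ runs, and that the life in progress at $t_0$ ends within
time $d$. On $\mathcal C$ each of these runs lasts between $cd$ and $Cd$. They
therefore cover the rest of the interval, and (a) follows.

On $\mathcal G\cap\mathcal C$, each run contained in $[t_0,t_2]$ lasts
$(1+O(\varepsilon))d^2/\Lambda$. Hence
\[
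\Big|\sum_{s<T_n\le t}E_n-\Lambda(t-s)\Big|\le C\varepsilon\Lambda(t-s)+Cd^2
\qquad(t_0\le s\le t\le t_2).
\]
Summation by parts in \eqref{eq:z}, against the decreasing function $1/m$, gives
\[
z_s(t)=(1+O(\varepsilon))\,\frac{\Lambda}{N_s}\int_s^t\frac{m(s)}{m(t')}\,dt'
+O(d^2/N_s).
\]
By \eqref{eq:slow}, $|d\log N/dy|\le\varepsilon$. So the integral, divided by
$N_s$, lies between $\int_0^{y(t)-y(s)}e^{-(1+\varepsilon)y}\,dy$ and
$1/(1-\varepsilon)$. This proves (b) and (c). $\Box$

\subsection{The descendants of one point}
By Sard's theorem, almost every $a\in(0,H)$ is a regular value of $D$. Fix such an
$a$, and let $u_*=\inf\{u:D(u)\ge a\}$. Then $D'(u_*)>0$. Choose
$\delta\in(0,u_*)$ and $c_0\in(0,\lambda/2)$ such that $D'\ge3c_0$ on
$[u_*-\delta,u_*+\delta]$. Put
\[
L=u_*+\delta,\qquad a_1=\max_{u\le u_*-\delta}D(u).
\]
Then $a_1<a$ and $D(L)\ge a+3c_0\delta$.

\begin{lemma}\label{lem:branch}
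There are $\gamma>0$ and $C<\infty$ such that the following holds for large $d$.
Let $u\le L$, $W_1(\hat x,\nu_u)\le\gamma$ and $\Lambda-c_0d\le b\le\Lambda$. Put
\[
V=e^{-(\Lambda-b)u}\psi_u(x).
\]
A packet started at $x$ has a set of $b$-descendants of age $u$ and generation at
most $2\Lambda L$ whose cardinality $Z$ satisfies
\[
\E Z\ge V/4,\qquad \E Z^2\le CV(V+e^{ad}).
\]
Moreover, $\psi_L(x)\ge e^{(a+2c_0\delta)d}$ whenever
$W_1(\hat x,\nu_L)\le\gamma$.
\end{lemma}
\noindent\textbf{Proof.}
Put $V_s=e^{-(\Lambda-b)(u-s)}\psi_{u-s}$. By \eqref{eq:m1}, $V_s(x')$ is the
expected number of $b$-descendants at age $u$ of a particle that is at $x'$ at age
$s$. For a constant $K$ to be chosen, let $\Gamma$ be the set of paths with
\begin{equation}\label{eq:barrier}
V_s(Y_s)\le\mathsf b_s:=e^KVe^{-c_0sd/2}+e^{ad}/d\qquad\text{for all }s\le u .
\end{equation}
We claim that $\mathbb Q(\Gamma)\ge1/2$, where $\mathbb Q=\P_x(\cdot\mid\tau>u)$.

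Let $\omega=\min\{c_0/2,\ (a-a_1)/3,\ c_0\delta\}$, and let $f_w$ stand for either
$\log\varphi_w$ or $G_w$. The functions $K^u_sf_{u-s}$, $0\le s\le u\le L$, form a
compact subset of $C(S)$. By \eqref{eq:nuK} we can therefore choose $\gamma$ so
that
\[
|\hat xK^u_s(f_{u-s})-\nu_{u-s}(f_{u-s})|\le\omega
\]
whenever $W_1(\hat x,\nu_u)\le\gamma$. The case $u=L$, $s=0$ gives the last
assertion of the lemma.

Under $\mathbb Q$, the process $\hat Y_s(f_{u-s})$ has mean
$\hat xK^u_s(f_{u-s})$ and variance $O(1/d)$. Its drift is bounded, and its
martingale part has bracket $O(1/d)$. Apply Chebyshev's inequality on a fine fixed
grid, and Doob's inequality between grid points. Recalling \eqref{eq:Dprime}, we
find that with probability $1-o(1)$, for all $s\le u$,
\begin{equation}\label{eq:lln}
|d^{-1}\log\psi_{u-s}(Y_s)-D(u-s)|\le2\omega,\qquad
|\hat Y_s(G_{u-s})-D'(u-s)|\le2\omega .
\end{equation}

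Suppose that \eqref{eq:lln} holds. If $u-s\le u_*-\delta$, then
$V_s(Y_s)\le e^{(a_1+2\omega)d}\le e^{ad}/d$. If $u-s>u_*-\delta$, then
$\hat Y_{s'}(G_{u-s'})\ge2c_0$ for all $s'\le s$. Summing \eqref{eq:ito} over the
coordinates then gives
\[
\log V_s(Y_s)-\log V\le(\Lambda-b)s-2c_0sd+\mathcal M_s\le-c_0sd+\mathcal M_s ,
\]
where $\mathcal M$ is a continuous martingale with
$\langle\mathcal M\rangle_s\le Csd$. By the exponential martingale inequality, the
probability that $\mathcal M_s>K+c_0sd/2$ for some $s$ is at most $e^{-c_0K/C}$.
Choose $K$ to make this at most $1/4$. The claim follows.

Let $Z$ count the $b$-descendants of age $u$ and generation at most $2\Lambda L$
whose lines lie in $\Gamma$. By \eqref{eq:m1},
\[
\E Z=V\,\mathbb Q(\Gamma)\,\P\big(\mathrm{Poisson}(bu)\le2\Lambda L\big)\ge V/4 .
\]
For the second moment, decompose each pair of distinct lines according to the age
$s$ at which they separate. At that age \eqref{eq:barrier} holds, so
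\[
\E Z(Z-1)\le2b\int_0^ue^{bs}\,
\E_x\big[V_s(Y_s)^2;\ V_s(Y_s)\le\mathsf b_s,\ \tau>s\big]\,ds
\le2bV\int_0^u\mathsf b_s\,ds .
\]
Since $b\le\lambda d$, the right-hand side is at most $CV(V+e^{ad})$. $\Box$

\begin{remark}
The condition $D'(u_*)>0$ is what allows $V$ to exceed $e^{ad}$ in the lemma. A
single point near $\nu_{u_*}$ then realizes a fixed fraction of its expected
progeny with probability bounded away from zero.
\end{remark}

\subsection{Proof of Theorem \ref{thm:short}}
We keep $a$, $\delta$, $c_0$, $L$ and $\gamma$ as above.

\subsubsection{Choice of constants}
For an integer $J$ put
\[
u_j=jL/J,\qquad \mathcal U_j=\{x:W_1(\hat x,\nu_{u_j})\le\gamma\}
\qquad(0\le j\le J).
\]
Choose $J$ so large that $W_1(\nu_{u_j},\nu_{u_{j-1}})\le\gamma/4$ for all
$j\ge1$, and that
\begin{equation}\label{eq:fast}
\P_x\big(W_1(\hat Y_{u_1},\hat x)\ge\gamma/4,\ \tau>u_1\big)\le e^{-(2\lambda L+1)d}
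\qquad\text{for all }x\in M .
\end{equation}
To obtain \eqref{eq:fast}, bound $W_1$ by the average displacement of the
coordinates and apply Chernoff's bound. This works because, for each fixed $\ell$,
one unkilled coordinate satisfies
$\sup_y\E_y\exp(\ell\,\mathrm{dist}(y,Y_s))\to1$ as $s\to0$.

Let $\varepsilon_1\le\gamma/2$ and $c_1$ be given by Lemma~\ref{lem:back} for all
of $u_1,\dots,u_J$. Put
\[
\xi=\tfrac18\min\{c_1,\ c_0\delta,\ 1\}.
\]
Take $\varepsilon$ so small that Lemma~\ref{lem:clock} applies,
$\varepsilon\le\min\{\xi/8,\ \varepsilon_1/4\}$, and
$C_1\varepsilon\lambda\le\min\{c_0,\ \xi/(2L)\}$. In particular
$|b_\pm-\Lambda|L\le\xi d/2$ and $b_-\ge\Lambda/2$.

Define $t_1$ and $t_2$ by
\[
y(t_1)=\lceil4\ku L+2d\rceil,\qquad
y(t_2)=y(t_1)+(2\Lambda L+3)\big(1+\log(1/\varepsilon)\big).
\]
Then $y(t_2)\le Cd$. We assume \eqref{eq:slow} on $[t_0,t_2]$ and prove that
\begin{equation}\label{eq:goal}
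\P(\mathcal G)\le1-p_0+o(1)
\end{equation}
for a constant $p_0>0$. The theorem follows by applying \eqref{eq:goal} to
consecutive intervals and then decreasing $\varepsilon$.

We shall use the following observation twice. Work on $\mathcal G\cap\mathcal C$,
and consider a packet that begins to be run at a time $t\ge t_0$ with
$y(t)\le y(t_1)+\log(1/\varepsilon)$. This may be the remainder of the packet in
progress at time $t$. Its $b_-$-descendants of age $u\le L$ and generation at most
$2\Lambda L$ are all run before $t_2$. Indeed, by Lemma~\ref{lem:clock}(c), each
generation increases $y$ by at most $1+\log(1/\varepsilon)$. Distinct descendants
of the same age lie in distinct lives, and so do descendants of disjoint packets.
By Lemma~\ref{lem:clock}(a),
\begin{equation}\label{eq:cap}
\text{there are at most $e^{(a+2\varepsilon)d}$ such descendants in all.}
\end{equation}

\subsubsection{No single point has too large an expected progeny}
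Let $\sigma$ be the first time $t\ge t_0$ at which, for some $j\ge1$,
\[
X_t\in\mathcal U_j\quad\text{and}\quad\psi_{u_j}(X_t)\ge e^{(a+\xi)d}.
\]
On $\{\sigma\le t_1\}$, apply Lemma~\ref{lem:branch} with $b=b_-$ and $u=u_j$ to
the remainder of the current packet. This is allowed by (P). Here
$V\ge e^{(a+\xi/2)d}$, so $\E Z^2\le2CV^2$. By the Paley--Zygmund inequality,
$Z\ge V/8$ with conditional probability at least a constant $p_0>0$. That event is
incompatible with \eqref{eq:cap}. Hence
\begin{equation}\label{eq:step1}
\P(\mathcal G\cap\mathcal C\cap\{\sigma\le t_1\})\le1-p_0 .
\end{equation}
By the last assertion of Lemma~\ref{lem:branch}, on $\{\sigma>t_1\}$ the process
does not visit $\mathcal U_J$ during $[t_0,t_1]$.

\subsubsection{The time spent near the curve}
Let $F_j$ equal $\psi_{u_j}$ on $\mathcal U_j\cap\{\psi_{u_j}\le e^{(a+\xi)d}\}$,
and $0$ elsewhere. Divide $[t_0,t_1]$ into blocks on each of which $y$ increases
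by $1$. Fix a block $I$, with right endpoint $t$, and fix $j\ge1$. Suppose that
the $\F_t$-measurable event
\begin{equation}\label{eq:block}
\int_IF_j(X_s)\,ds\ge e^{(a+2\xi)d}
\end{equation}
occurs.

Consider the points passed at times $s\in I$ with $F_j(X_s)>0$ whose due dates lie
in $(\theta(t),\theta(t)+\Lambda/(2\eta_t)]$. By (P) they form a Poisson process of
intensity $\Lambda\eta_s/(2\eta_t)\ge1$ with respect to $ds$, and their packets are
independent. On $\mathcal G\cap\mathcal C$, Lemma~\ref{lem:clock}(c) shows that
they are all used before $y$ has increased by a further $\log(1/\varepsilon)$.

Let $\Sigma$ be the sum over these packets of the counts $Z$ of
Lemma~\ref{lem:branch}, with $b=b_-$ and $u=u_j$. The formulas for the mean and
variance of a Poisson sum give
\[
\E[\Sigma\mid\F_t]\ge\tfrac14e^{(a+3\xi/2)d},\qquad
\operatorname{Var}(\Sigma\mid\F_t)\le Ce^{(a+\xi)d}\,\E[\Sigma\mid\F_t].
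\]
By Chebyshev's inequality, $\Sigma>e^{(a+2\varepsilon)d}$ except with probability
$Ce^{-\xi d/2}$. In view of \eqref{eq:cap}, the event \eqref{eq:block} meets
$\mathcal G\cap\mathcal C$ with at most that probability.

There are $O(d)$ blocks and $J$ values of $j$. Let $\sigma'$ be the first time $t$
at which
\[
\sum_{j=1}^J\int_{t_0}^t(\psi_{u_j}\one_{\mathcal U_j})(X_s)\,ds=e^{(a+3\xi)d}.
\]
Before time $\sigma$ the integrands equal $F_j(X_s)$. Therefore
\begin{equation}\label{eq:step2}
\P(\mathcal G\cap\mathcal C\cap\{\sigma>t_1\}\cap\{\sigma'\le t_1\})=o(1).
\end{equation}

\subsubsection{Tracing the bulk backwards}
Call a time $t\in[t_0,t_1]$ \textit{typical} if
$W_1(\hat X_t,\pi_1)\le\varepsilon_1$ and $t$ has an ancestor at lag $L$ in
$[t_0,t_1]$. We bound the Lebesgue measure $\mathcal L$ of the set of typical
times in two ways.

\textit{Lower bound.} Give the mass present at $t_0$ the mark $1$. Give the
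particle the mark $e^{-2\ku\ell}$, where $\ell$ is the length of the part of its
ancestral line that lies after $t_0$. Lemma~\ref{lem:mark} applies with
$K=\beta=2\ku$. It shows that the expected $\mu_{t_1}$-mass with $\ell<L$ is at
most
\[
2e^{2\ku L}e^{-y(t_1)/2}\le2e^{-d}.
\]
On $\mathcal G$, the $\mu_{t_1}$-mass with $W_1(\hat x,\pi_1)>\varepsilon_1$ is at
most $\varepsilon/\varepsilon_1\le1/4$. Finally, $\mu_{t_1}$ gives a time
$s\in[t_0,t_1]$ the density $\eta_s/m(t_1)\le1/N_s$. So, on $\mathcal G$ and
outside an event of probability $o(1)$,
\begin{equation}\label{eq:lower}
\mathcal L\ge\tfrac12e^{(a-\varepsilon)d}.
\end{equation}

\textit{Upper bound.} Work on $\mathcal G\cap\mathcal C\cap\{\sigma>t_1\}$. Let
$t$ be typical, and let $x^j$ be the position of its ancestor at lag $u_j$. Then
$W_1(\hat x^0,\nu_0)\le\gamma/2$ and $x^J\notin\mathcal U_J$. So there is a first
$j\ge1$ with $W_1(\hat x^j,\nu_{u_j})>\gamma/2$. By the triangle inequality, one
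of the following holds:
\begin{enumerate}
\item[(A)] $W_1(\hat x^j,\hat x^{j-1})\ge\gamma/4$;
\item[(B)] $x^j\in\mathcal U_j$, $W_1(\hat x^j,\nu_{u_j})>\gamma/2$ and
$W_1(\hat x^0,\pi_1)\le\varepsilon_1$.
\end{enumerate}
By Lemma~\ref{lem:clock}(b), $t$ is a $b_+$-descendant of its ancestor at lag
$u_j$.

For $s\in[t_0,t_1]$, consider the remainder of the packet in progress at time $s$.
Let $\Xi_j(s)$ be the number of its $b_+$-descendants of age $u_j$ whose lines
satisfy (A) or (B). The map from a time to its ancestor at a fixed lag is
piecewise a translation. Therefore
\[
\mathcal L\le\sum_{j=1}^J\int_{t_0}^{t_1}\Xi_j(s)\,ds .
\]
Now (P), \eqref{eq:m1}, \eqref{eq:fast} and Lemma~\ref{lem:back} give
\[
\E[\Xi_j(s)\mid\F_s]\le e^{-d}+e^{(\xi/2-c_1)d}\,
(\psi_{u_j}\one_{\mathcal U_j})(X_s).
\]
Since $\sigma'$ is a stopping time, Fubini's theorem yields
\[
\E\sum_{j=1}^J\int_{t_0}^{t_1\wedge\sigma'}\Xi_j(s)\,ds
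\le J(t_1-t_0)e^{-d}+e^{(a+7\xi/2-c_1)d}\le e^{(a-2\xi)d}.
\]
By Markov's inequality, on
$\mathcal G\cap\mathcal C\cap\{\sigma\wedge\sigma'>t_1\}$ and outside an event of
probability $o(1)$, we have $\mathcal L\le e^{(a-\xi)d}$.

\subsubsection{Concluding the proof}
The last bound contradicts \eqref{eq:lower}. Hence
\[
\P(\mathcal G\cap\mathcal C\cap\{\sigma\wedge\sigma'>t_1\})=o(1).
\]
Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves \eqref{eq:goal}.
$\Box$

\subsection{Proof of Corollary \ref{cor:time}}
(i) We may assume $a>0$. Choose $a'\in(a,H)$ to which Theorem~\ref{thm:short}
applies. Decrease its $\varepsilon$ so that $a'-\varepsilon>a$ and
$\varepsilon<W_1(\rho,\pi_1)/2$.

Suppose first that $N_0\ge e^{(a'-\varepsilon)d}$. At $t=e^{ad}$ we have
$m(t)/m(0)\le e^{t/N_0}\le2$. By convexity of $W_1$,
\[
\Err(\mu_t)\ge\tfrac12\Err(\mu_0)\ge\tfrac12W_1(\rho,\pi_1)>\varepsilon .
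\]
Otherwise $N_t$ increases from $e^{a'd}$ to $e^{(a'+\varepsilon)d}$ during an
interval lying to the right of $e^{ad}$. On that interval $N'=1/(k+1)$, and
$\log m$ increases by $(k+1)\varepsilon d$. For $k$ larger than a constant $k_0$,
\eqref{eq:slow} holds and the bound of Theorem~\ref{thm:short} is below $1/2$.

(ii) By (i) it suffices to treat $k<k_0$. Choose a smooth $h$ on $S$ with
$\rho(h)=0$ and $\pi_1(h)=2$, and put $F(x)=\exp(s\sum_ih(x_i))$. For a small
fixed $s>0$ we have $\mu_0(F)\le e^{sd/2}$, and the drift of $F(X_t)$ between
rebirths is at most $\frac12\kl F(X_t)$. Since $\eta'/\eta\le1$,
Lemma~\ref{lem:mark} applies with $K=-\kl/2$ and $\beta=\kl/4$. As
$m(t)/m(0)\le(1+t)^{k+1}$, it gives
\[
\E\mu_t(F)\le2e^{sd/2}(1+t)^{C(k_0+1)}.
\]
For small $\varepsilon$, the bound $\Err(\mu_t)\le\varepsilon$ implies
$\mu_t(\hat x(h)\ge1)\ge1/2$, and hence $\mu_t(F)\ge e^{sd}/2$. By Markov's
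inequality this has probability $o(1)$ at $t=e^{cd}$, if $c$ is small.

(iii) Apply Theorem~\ref{thm:long} with an exponent in $(H,a)$, taking $f$ to be a
constant multiple of $W_1(\hat x,\pi_1)$. Then use $\Err(\pi)\to0$. $\Box$

\section{Some comments on the exponent}\label{sec:comments}
As $u\to\infty$, $\nu_u$ converges to the quasi-ergodic distribution
$\nu_\infty=\varphi_\infty\pi_1$. This is the equilibrium of the process
conditioned never to be killed. Hence $H\ge D(\infty)$. For Brownian dynamics
($B=0$), $D(\infty)$ is the relative entropy of the normalized density $\pi_1^2$
with respect to $\pi_1$. The supremum in \eqref{eq:H} cannot be replaced by this
limit.

\begin{proposition}\label{prop:over}
On the circle, $H/D(\infty)$ can be arbitrarily large.
\end{proposition}
\noindent\textbf{Proof.}
Let $S=\mathbb R/\mathbb Z$, and let $f$ be a smooth positive probability density.
Take $B=\log f$ and $v=\lambda+f\mathcal A(1/f)$, with $\lambda$ large enough to
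make $v$ positive. The principal eigenfunction is $1/f$, and $\pi_1$ has density
$f$. The Doob transform by $1/f$ is Brownian motion. So $\nu_u$ is the law at time
$u$ of Brownian motion started from $f$, and $D(\infty)=-\int\log f$.

For small $w$, choose $f$ such that $\int_0^wf\ge\frac12$ and
\[
f\ge\tfrac14\ \text{off }[w,4w],\qquad
f\ge e^{-1/w}\ \text{on }S,\qquad
f\le2e^{-1/w}\ \text{on }E=[2w,3w].
\]
Then $D(\infty)\le3+\log4$. On the other hand, $\nu_{w^2}(E)\ge c$ for an absolute
constant $c>0$. The entropy inequality gives
\[
H\ge D(w^2)\ge\nu_{w^2}(E)\log\frac1{\pi_1(E)}-\log2\ge\frac cw-\log2 .
\]
Letting $w\to0$ proves the proposition. $\Box$

\medskip
In this example the cost comes from a region that ancestral lines cross quickly,
and not from the region where they spend most of their time.

Three questions are not settled here.
\begin{enumerate}
\item For bounded $k$ we have proved an exponential lower bound, but not one with
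exponent $H$. We expect bounded $k$ to be much slower than $e^{dH}$. By
\eqref{eq:sub}, the slowest mode of the flow decays only like
$m(t)^{-g/(\Lambda+g)}$ when $g$ is the spectral gap, and this is a power of $t$
of order $(k+1)/d$.
\item The lower bounds allow any history, but the upper bound with exponent $H$
concerns initial laws within a factor $e^{\delta d}$ of $\pi$. From an arbitrary
initial law we obtain only a larger exponent. We do not know whether $H$ suffices
there.
\item Proposition~\ref{prop:shadow} and the construction of
Section~\ref{sec:tree} apply to any killed diffusion on a compact manifold.
Extending Theorem~\ref{thm:short} to interacting coordinates would require
substitutes for Lemmas~\ref{lem:back} and~\ref{lem:branch}.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AFP} D. Aldous, B. Flannery and J. L. Palacios. Two applications of urn
processes: the fringe analysis of search trees and the simulation of
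quasi-stationary distributions of Markov chains. \textit{Probab. Engrg. Inform.
Sci.} 2 (1988).
\bibitem{AK} K. B. Athreya and S. Karlin. Embedding of urn schemes into continuous
time Markov branching processes and related limit theorems. \textit{Ann. Math.
Statist.} 39 (1968).
\bibitem{BG} E. Baake and H.-O. Georgii. Mutation, selection, and ancestry in
branching models: a variational approach. \textit{J. Math. Biol.} 54 (2007).
\bibitem{BE} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute
moment of a sum of random variables, $1\le r\le2$. \textit{Ann. Math. Statist.} 36
(1965).
\bibitem{BBG} M. Bena\"im, T. Berah and P. Germain. Selection principles for
quasi-stationary distributions and reinforcement processes. arXiv:2606.25857
(2026).
\bibitem{BCV} M. Bena\"im, N. Champagnat and D. Villemonais. Stochastic
approximation of quasi-stationary distributions for diffusion processes in a
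bounded domain. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 57 (2021).
\bibitem{BC} M. Bena\"im and B. Cloez. A stochastic approximation approach to
quasi-stationary distributions on finite spaces. \textit{Electron. Commun.
Probab.} 20 (2015).
\bibitem{BCP} M. Bena\"im, B. Cloez and F. Panloup. Stochastic approximation of
quasi-stationary distributions on compact spaces and applications. \textit{Ann.
Appl. Probab.} 28 (2018).
\bibitem{BBL} T. Bengtsson, P. Bickel and B. Li. Curse-of-dimensionality
revisited: collapse of the particle filter in very large scale systems.
\textit{IMS Collections} 2 (2008).
\bibitem{BeGo} J. B\'erard and J.-B. Gou\'er\'e. Brunet--Derrida behavior of
branching-selection particle systems on the line. \textit{Comm. Math. Phys.} 298
(2010).
\bibitem{BBHHR} J. Berestycki, \'E. Brunet, J. W. Harris, S. C. Harris and
M. I. Roberts. Growth rates of the population in a branching Brownian motion with
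an inhomogeneous breeding potential. \textit{Stochastic Process. Appl.} 125
(2015).
\bibitem{BGZ} J. Blanchet, P. Glynn and S. Zheng. Analysis of a stochastic
approximation algorithm for computing quasi-stationary distributions.
\textit{Adv. Appl. Probab.} 48 (2016).
\bibitem{BM} M. Boninsegni and S. Moroni. Population size bias in diffusion Monte
Carlo. \textit{Phys. Rev. E} 86 (2012).
\bibitem{BD} \'E. Brunet and B. Derrida. Shift in the velocity of a front due to a
cutoff. \textit{Phys. Rev. E} 56 (1997).
\bibitem{Cerf} R. Cerf. Critical population and error threshold on the sharp peak
landscape for a Moran model. \textit{Mem. Amer. Math. Soc.} 233 (2015).
\bibitem{CD} S. Chatterjee and P. Diaconis. The sample size required in importance
sampling. \textit{Ann. Appl. Probab.} 28 (2018).
\bibitem{Hai} J. Haigh. The accumulation of deleterious genes in a
population---Muller's ratchet. \textit{Theoret. Population Biol.} 14 (1978).
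\bibitem{HR} S. C. Harris and M. I. Roberts. The many-to-few lemma and multiple
spines. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017).
\bibitem{MV} C. Mailler and D. Villemonais. Stochastic approximation on noncompact
measure spaces and application to measure-valued P\'olya processes. \textit{Ann.
Appl. Probab.} 30 (2020).
\bibitem{Nem} N. Nemec. Diffusion Monte Carlo: exponential scaling of
computational cost for large systems. \textit{Phys. Rev. B} 81 (2010).
\bibitem{PFJR} M. Pollock, P. Fearnhead, A. M. Johansen and G. O. Roberts.
Quasi-stationary Monte Carlo and the ScaLE algorithm. \textit{J. R. Stat. Soc.
Ser. B} 82 (2020).
\bibitem{WRS} A. Q. Wang, G. O. Roberts and D. Steinsaltz. An approximation scheme
for quasi-stationary distributions of killed diffusions. \textit{Stochastic
Process. Appl.} 130 (2020).
\end{thebibliography}
\end{document}
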